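\documentclass[12pt]{amsart}
\usepackage{amssymb,bm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\roman*),font=\upshape,leftmargin=3.5em}

\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rv}{rv}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\kk}{\bm{k}}
\newcommand{\KK}{\bm{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\prece}{\preccurlyeq}
\newcommand{\succe}{\succcurlyeq}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\x}{\times}

\newtheorem{thmint}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{fact}[lem]{Fact}
\theoremstyle{definition}
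\newtheorem*{defn}{Definition}
\newtheorem*{ass}{Assumption}
\numberwithin{equation}{section}

\title[AKE principles for ordered differential-henselian fields]{Ax--Kochen/Ershov principles for ordered differential-henselian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the theory of a nontrivially valued differential-henselian pre-$H$-field with exponential integration depends only on the theory of its ordered differential residue field.
This removes the hypothesis of real closedness from a theorem of Pynn-Coates, and the proof also dispenses with one of the axioms of pre-$H$-fields.
If the residue field is replaced by the leading term structure, then exponential integration can be weakened to two conditions on logarithmic derivatives.
Omitting either condition, or the axiom on the sign of derivatives, leaves continuum many theories over a single leading term structure.
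In particular, the Ax--Kochen/Ershov principle relative to leading terms is false for differential-henselian pre-$H$-fields in general.
\end{abstract}
\maketitle

\section{Introduction}

The theorem of Ax--Kochen and Ershov reduces the theory of a henselian valued field of equicharacteristic~$0$ to the theories of its residue field and value group.
For valued differential fields, the place of henselianity is taken by differential-henselianity (below, $\dd$-henselianity), which originates in \cite{scanlon} and is developed in \cite[Chapter~7]{adh}.
Scanlon \cite{scanlon} and Hakobyan \cite{hakobyan} proved Ax--Kochen/Ershov (AKE) theorems for $\dd$-henselian fields that are monotone, meaning that $f'\prece f$ for all $f$.
Fields that arise from transseries and Hardy fields are far from monotone.
For them, Pynn-Coates \cite[Theorem~1]{pc} proved that the theory of a nontrivially valued $\dd$-henselian pre-$H$-field is determined by that of its ordered differential residue field, provided that the field is real closed and has exponential integration.
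In \cite{pc-pairs} he extended this to such fields with a distinguished lift of the residue field.

It is suggested in \cite{pc} that real closedness might be traded for information about the asymptotic couple.
We show that it can be omitted with nothing in return, and that the same goes for the axiom that pre-$H$-fields are pre-$\dd$-valued.
Call an ordered valued differential field with small derivation and convex valuation ring $\OO$ a \emph{weak pre-$H$-field} if $f'>0$ whenever $f>\OO$.
Write $K^\dagger=\{f'/f:f\in K^\x\}$, so that exponential integration means $K^\dagger=K$.

\begin{thmint}\label{int:ake}
Let $K_1$ and $K_2$ be nontrivially valued $\dd$-henselian weak pre-$H$-fields with exponential integration, and let $\kk_1$ and $\kk_2$ be their ordered differential residue fields.
Then $K_1\equiv K_2$ if and only if $\kk_1\equiv\kk_2$.
The residue fields that occur are exactly the linearly surjective ordered differential fields $\kk$ in which $\kk^\dagger$ is convex.
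\end{thmint}

The equivalence persists when a lift of the residue field is named and given arbitrary extra structure, so it also contains the AKE theorem of \cite{pc-pairs}.
The residue field need be neither real closed nor closed under exponential integration.
For instance, Theorem~\ref{int:ake} applies to the field $\T$ of transseries itself, with the valuation ring of elements of subexponential growth (\S\ref{sec:new}).

This leaves exponential integration.
By \cite[Theorem~4]{pc}, it cannot be omitted even if the asymptotic couple is taken into account.
But the two fields in that example already differ in their \emph{leading term structures}.
This is the set $\RV=K^\x/(1+\oo)\cup\{0\}$, where $\oo$ is the maximal ideal of $\OO$, with the structure induced by the field operations, the ordering, and logarithmic differentiation (\S\ref{sec:prelim}).
It interprets the ordered differential residue field and the asymptotic couple, and it records how they interact.
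The natural unconditional statement is therefore:
\begin{equation}\tag{$*$}\label{dream}
\text{for all $\dd$-henselian pre-$H$-fields,}\qquad K_1\equiv K_2\iff \RV_{K_1}\equiv\RV_{K_2}.
\end{equation}
We prove \eqref{dream} under two conditions that together are weaker than exponential integration.
Let $\Gamma$ be the value group of $K$ and $\Psi=\{v(f'/f):f\in K^\x,\ vf\neq0\}$.
The conditions are:
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} whether $y'=fy$ has a nonzero solution in $K$ depends only on the leading term of~$f$;
\item\label{L2} $\Psi$ has an infimum in $\Gamma\cup\{-\infty\}$.
\end{enumerate}

\begin{thmint}\label{int:rv}
Let $K_1$ and $K_2$ be nontrivially valued $\dd$-henselian pre-$H$-fields that satisfy \ref{L1} and \ref{L2}.
Then $K_1\equiv K_2$ if and only if $\RV_{K_1}\equiv\RV_{K_2}$.
\end{thmint}

Here the value group need not be divisible: any additive subgroup of the residue field can occur as a quotient of it (Proposition~\ref{exist}).
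Our method also extends \cite[Theorem~2]{pc}.

\begin{thmint}\label{int:nip}
Let $K$ be a nontrivially valued $\dd$-henselian weak pre-$H$-field with ordered differential residue field $\kk$.
\begin{enumerate}
\item If $K^\dagger=K$, then the subsets of $\kk^n$ definable in $K$ are those definable in $\kk$ (parameters are allowed in both).
\item If $K^\dagger$ is convex and $\kk$ has NIP, then $K$ has NIP.
\end{enumerate}
\end{thmint}

Finally, \eqref{dream} is false, and it fails as soon as one of \ref{L1} and \ref{L2} is omitted.
Moreover, the condition on the sign of $f'$ in Theorem~\ref{int:ake} cannot be replaced by its valuation-theoretic consequence, that of being of $H$-type.

\begin{thmint}\label{int:ex}
Let $\kk$ be a countable linearly surjective ordered differential field with exponential integration.
Each of the following classes contains $2^{\aleph_0}$ pairwise elementarily inequivalent $\dd$-henselian fields with residue field $\kk$, divisible value group, and pairwise isomorphic leading term structures:
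\begin{enumerate}
\item pre-$H$-fields with $\Psi=\Gamma^<$, which thus satisfy \ref{L2};
\item pre-$H$-fields in which $K^\dagger$ is an $\OO$-module, which thus satisfy \ref{L1};
\item ordered pre-$\dd$-valued fields of $H$-type with exponential integration.
\end{enumerate}
\end{thmint}

If $\kk$ is real closed, then so are all these fields, and they remain inequivalent when the ordering is forgotten.
If $\kk$ has NIP, then so do the fields in (ii).
Theorems~\ref{int:ake} and~\ref{int:rv} have versions for elementary extensions (Corollary~\ref{elemext}).
We do not know whether \ref{L2} is needed for the latter version.

The deep input to our proofs is the theory of $\dd$-henselizations from \cite{pc-dh}.
As in \cite[\S16.1]{adh} and \cite[\S4.2]{pc}, we analyse a new element by repeatedly subtracting a best approximation and taking the logarithmic derivative.
In \cite{pc}, the resulting sequence is controlled by quantifier elimination for asymptotic couples, and it is copied into another model by realizing a cut in a real closed field.
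We control it by a direct estimate and copy it by solving its defining equations backwards.
This makes real closedness unnecessary.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes notation and states the results that we import.
Section~\ref{sec:embed} contains the embedding lemmas, the main one being Proposition~\ref{key}.
In \S\ref{sec:adjoin} we construct fields with a prescribed group of logarithmic derivatives.
Theorems~\ref{int:ake}--\ref{int:nip} are deduced in \S\ref{sec:main} from the Equivalence Theorem~\ref{eqthm}, along with a relative quantifier elimination.
Section~\ref{sec:examples} gives examples and proves Theorem~\ref{int:ex}.

\section{Preliminaries}\label{sec:prelim}

Our notation follows \cite{adh}.
Let $K$ be a valued differential field of equicharacteristic~$0$, with valuation $v\colon K^\x\to\Gamma$, valuation ring $\OO$, maximal ideal $\oo$, residue field $\res(K)$, and constant field $C$.
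Subscripts indicate the field when necessary.
We write $f\prece g$, $f\prec g$, $f\asymp g$, and $f\sim g$ for $vf\ges vg$, $vf>vg$, $vf=vg$, and $f-g\prec g$, respectively, and we put $f^\dagger=f'/f$.
For ordered $K$, the group of positive elements is $K^>$.

\begin{ass}
All valued differential fields have \textbf{small derivation}, that is, $\oo'\subseteq\oo$.
All ordered valued fields have convex valuation ring; this is automatic for henselian ones.
\end{ass}

Then $\OO'\subseteq\OO$ \cite[Lemma~4.4.2]{adh}, so $\res(K)$ is a differential field.
Applying small derivation to $1/f$ gives
\begin{equation}\label{small}
f\succ1\ \Longrightarrow\ f^\dagger\prec f.
\end{equation}
A differential field is \textbf{linearly surjective} if it contains a solution of every equation $1+a_0y+\dots+a_ry^{(r)}=0$ over it with $a_r\ne0$.
We call $K$ \textbf{$\dd$-henselian} if $\res(K)$ is linearly surjective and the following holds: if $P\in\OO\{Y\}$ satisfies $P(0)\prec1$ and its homogeneous part of degree~$1$ has a coefficient in $\OO^\x$, then $P$ has a zero in $\oo$.
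Such fields are henselian.

We call $K$ \textbf{asymptotic} if $f\prec g\Leftrightarrow f'\prec g'$ for nonzero $f,g\in\oo$.
In that case $\psi(vf)=v(f^\dagger)$ defines a map $\psi\colon\Gamma\setminus\{0\}\to\Gamma$ with image $\Psi$.
We call $K$ \textbf{pre-$\dd$-valued} if $f'\prec g^\dagger$ for all $f\in\OO$ and nonzero $g\in\oo$, and of \textbf{$H$-type} if $f\succe g\succ1$ implies $f^\dagger\succe g^\dagger$.
A \textbf{pre-$H$-field} is a pre-$\dd$-valued weak pre-$H$-field.
A \textbf{lift} of $\res(K)$ is a differential subfield of $\OO$ that maps onto $\res(K)$.

\begin{fact}\label{facts}
Let $E$ be a valued differential field with linearly surjective residue field.
\begin{enumerate}
\item\label{f:sph} $E$ has a spherically complete immediate extension, and every such extension is $\dd$-henselian \cite[Corollaries~6.9.5 and 7.0.2]{adh}.
\item\label{f:lift} If $E$ is $\dd$-henselian, then every differential subfield of $\OO_E$ is contained in a lift of $\res(E)$ \cite[Proposition~7.1.3 and its proof]{adh}.
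\item\label{f:dh} If $E$ is asymptotic, then it has an immediate $\dd$-henselian extension that embeds over $E$ into every $\dd$-henselian asymptotic extension of $E$ \textup{(}\cite[Theorem~3.7]{pc-dh}, in the form stated in \cite[\S6.3]{pc}\textup{)}.
\item\label{f:pc} Suppose that $E$ is $\dd$-henselian and asymptotic, and let $f$ and $g$ be pseudolimits, in extensions of $E$, of the same divergent pc-sequence in $E$.
Then $E\langle f\rangle$ is an immediate extension of $E$, and $f\mapsto g$ gives an isomorphism $E\langle f\rangle\to E\langle g\rangle$ over $E$ \textup{(}\cite[Theorem~3.6]{pc-dh} and \cite[Lemmas~6.9.1 and 6.9.3]{adh}\textup{)}.
\end{enumerate}
\end{fact}

The next fact is used only in Theorem~\ref{qe}.

\begin{fact}[{\cite[Corollary~3.4]{pc}}]\label{resext}
Let $E$ be an ordered valued differential field and $\kk_1$ an ordered differential field extension of $\res(E)$.
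Then $E$ has an extension $L$ with value group $\Gamma_E$ and residue field $\kk_1$ such that, for every $\dd$-henselian ordered extension $M$ of $E$, every embedding $\kk_1\to\res(M)$ over $\res(E)$ is induced by an embedding $L\to M$ over $E$.
\end{fact}

An ordering of $E$ extends uniquely to any immediate extension of $E$.
So in the ordered case the embeddings in Fact~\ref{facts} preserve the orderings.

\begin{lem}\label{dh}
Let $K$ be $\dd$-henselian.
\begin{enumerate}
\item\label{dh:units} $(1+\oo)^\dagger=\oo$, and hence $(\OO^\x)^\dagger=\{s\in\OO:\res(s)\in\res(K)^\dagger\}$.
\item\label{dh:ls} If $\Gamma\neq\{0\}$, then $K$ is linearly surjective.
\item\label{dh:comp} If $\res(K)$ carries a $\dd$-henselian valuation, then the composite valuation on $K$ is $\dd$-henselian.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), use $Y'-s(1+Y)$ with $s\in\oo$.
For (ii), let $A=a_0Y+\dots+a_rY^{(r)}$ and take $g$ with $a_rg\succ1$.
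A dominant coefficient $c$ of $A(gY)$ satisfies $c\succ1$, so $(1+A(gY))/c$ has a zero.
For (iii), let $P$ be as in the definition of $\dd$-henselianity for the composite valuation, which clearly has small derivation.
Solving in $\res(K)$ gives $y$ in the composite maximal ideal with $P(y)\in\oo$.
The degree~$1$ part of $P(y+Y)$ still has a unit coefficient, so $P(y+z)=0$ for some $z\in\oo$.
\end{proof}

\begin{lem}\label{weak}
Let $K$ be a $\dd$-henselian weak pre-$H$-field and $f,g\in K^\x$.
\begin{enumerate}
\item\label{w:mono} If $f\prec g$, then $f^\dagger<g^\dagger$. Hence $C\subseteq\OO$, and $f\asymp1$ if and only if $f^\dagger\in(\OO^\x)^\dagger$.
\item\label{w:big} If $f\not\asymp1$, then $f^\dagger\succe1$.
\item\label{w:asymp} $K$ is asymptotic, and therefore so are its differential subfields.
\item\label{w:preH} $K$ is a pre-$H$-field if and only if $h^\dagger\succ1$ for all $h\succ1$.
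\end{enumerate}
\end{lem}
\begin{proof}
If $f\prec g$, then $|g/f|>\OO$, which gives (i).
Since $\res(K)$ is linearly surjective, some unit $u$ has $u'\asymp1$.
This gives (iv), and also (ii), because $|f^\dagger|>|u^\dagger|$ by (i).

For (iii), let $f,g\prec1$.
If $f=ug$ with $u$ a unit, then $|g^\dagger|>2|u^\dagger|$ by (i), so $f^\dagger\asymp g^\dagger$ and $f'\asymp g'$.
If $f\prec g$, then $(g+f)^\dagger-g^\dagger\prec1\prece g^\dagger$, so $(g+f)'\sim g'$ and $f'\prec g'$.
\end{proof}

Let $K$ be an ordered valued differential field and let $\rv\colon K\to\RV_K=K^\x/(1+\oo)\cup\{0\}$ be the natural map.
We equip $\RV_K$ with multiplication, the set $\rv(K^>)$, the ternary relation $\oplus=\{(\rv f,\rv g,\rv(f+g)):f,g\in K\}$, and the map
\[
(\rv f)^\dagger=\begin{cases}\rv(f^\dagger)&\text{if $f\neq0$ and $f^\dagger\succe1$,}\\0&\text{otherwise.}\end{cases}
\]
Apart from $\dagger$, this is the usual leading term structure of a valued field, as in \cite{flenner}.
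The relation $\oplus$ defines the ordering of $\Gamma$ and the addition of $\res(K)\subseteq\RV_K$, and conversely it is determined by these and the multiplication.

If $L$ is an immediate extension of $K$, then $f^\dagger\in g^\dagger+\oo_L$ whenever $f\in L^\x$ and $f\sim g\in K$.
Together with Lemma~\ref{dh}\ref{dh:units}, this gives
\begin{equation}\label{imm}
\RV_L=\RV_K,\qquad\text{and}\qquad L^\dagger=K^\dagger+\oo_L\ \text{ if $L$ is $\dd$-henselian.}
\end{equation}

\section{Extending embeddings}\label{sec:embed}

\subsection{Admissible structures}
We treat Theorems~\ref{int:ake} and~\ref{int:rv} together.

\begin{defn}
An \textbf{admissible structure} $\KK$ is a $\dd$-henselian weak pre-$H$-field $K$ with $\Gamma\neq\{0\}$, expanded by a predicate for a lift $\kk$ of $\res(K)$ and by arbitrary relations on $\kk$, that is of one of the following two types.
Here $\pi\colon\OO\to\kk$ is the map with $f-\pi(f)\prec1$.
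\begin{enumerate}[label=(\Roman*)]
\item $K^\dagger=K$. In this case we put $J=K$.
\item A constant symbol names an $a\succ1$ with $a\oo\subseteq K^\dagger\subseteq a\OO$, and the group $V=\pi(a^{-1}K^\dagger)$ is among the relations on $\kk$. In this case we put $J=a\oo$.
\end{enumerate}
\end{defn}

We regard $\kk$ as an ordered differential field with these relations.
In both types, $J$ is a convex subgroup of $K$ and $\OO\subseteq J\subseteq K^\dagger$.
In type~(II), $K^\dagger=a\pi^{-1}(V)$.
Also $C\subseteq\kk$, since for $c\in C$ the element $c-\pi(c)$ is a constant in $\oo$.
Put
\[
U=(\OO^\x)^\dagger=\pi^{-1}(\kk^\dagger),\qquad D=\{d\in K^>:\text{$d$ has an $n$th root in $K$ for all $n\ges1$}\}.
\]
Since positive roots are unique, $d^q\in D$ is defined for $d\in D$ and $q\in\Q$.

\begin{lem}\label{adm}
Let $\KK$ be admissible.
\begin{enumerate}
\item\label{a:iso} $U$ is convex, and $vf\mapsto-f^\dagger+U$ is an isomorphism $\Gamma\to K^\dagger/U$ of ordered groups.
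\item\label{a:div} For $f\in K^\x$ and $n\ges1$, we have $vf\in n\Gamma$ if and only if $f^\dagger/n\in K^\dagger$.
\item\label{a:dense} $\Gamma$ has no least positive element.
\item\label{a:D} If $\KK$ is $\aleph_1$-saturated, then $J\subseteq D^\dagger$.
\end{enumerate}
\end{lem}
\begin{proof}
If $|s|\les|u^\dagger|$ with $u$ a unit, then $s\in\OO\subseteq K^\dagger$, say $s=f^\dagger$, and $f\asymp1$ by Lemma~\ref{weak}\ref{w:mono}.
So $U$ is convex, and the same lemma gives the rest of (i).
Part (ii) follows because $U$ is divisible.
The subgroup $J/U$ of $K^\dagger/U$ is convex and divisible.
It is nontrivial, since in type~(II) it contains $a^\dagger+U$ by \eqref{small}.
This gives (iii).
For (iv), let $s\in J$ and take $y>0$ with $y^\dagger=s/n!$.
Then $y^{n!}$ has logarithmic derivative $s$ and has $k$th roots for all $k\les n$.
Now use saturation.
\end{proof}

\begin{ass}
For the rest of this section, $\KK$ and $\KK^*$ are admissible structures of the same type and in the same language.
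Stars mark the objects attached to $\KK^*$.
\end{ass}

A \textbf{good subfield} of $\KK$ is a differential subfield $E$ such that $\pi(\OO_E)\subseteq E$, the group $\Gamma/\Gamma_E$ is torsion-free, and, in type~(II), $a\in E$.
Then $\kk_E=E\cap\kk$ is a lift of $\res(E)$.
A \textbf{good map} is an isomorphism $\phi\colon E\to E^*$ of ordered valued differential fields between good subfields of $\KK$ and $\KK^*$ such that:
\begin{itemize}
\item $\phi(\kk_E)=\kk_{E^*}$, and $\phi|_{\kk_E}$ is elementary as a partial map from $\kk$ to $\kk^*$;
\item $\phi(a)=a^*$ in type~(II).
\end{itemize}
A good map commutes with $\pi$.
Hence it preserves membership and nonmembership in $U$, $J$, and $K^\dagger$.

\subsection{Extensions controlled by the residue field or the value group}

\begin{lem}\label{reslem}
Let $\phi\colon E\to E^*$ be good.
Let $\kk_1\supseteq\kk_E$ be a differential subfield of $\kk$ and $\phi_1\colon\kk_1\to\kk^*$ a partial elementary map extending $\phi|_{\kk_E}$.
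Then $\phi$ and $\phi_1$ have a common extension to a good map with domain $E\kk_1$, and $\kk_{E\kk_1}=\kk_1$.
\end{lem}
\begin{proof}
Let $u_1,\dots,u_n\in\kk_1$ be linearly independent over $\kk_E$.
Let $e_1,\dots,e_n\in E$ be not all zero, and let $e$ be one of least valuation.
Then $\sum e_iu_i\sim e\sum\pi(e_i/e)u_i$, and the same holds for the images in $K^*$.
So $\sum e_iu_i\mapsto\sum\phi(e_i)\phi_1(u_i)$ defines an embedding of ordered valued differential fields on $E\kk_1$.
The field $E\kk_1$ has value group $\Gamma_E$ and residue field $\kk_1$, and likewise for its image.
\end{proof}

\begin{lem}\label{mon}
Let $E$ be a differential subfield of $K$ and $\phi\colon E\to K^*$ an embedding of ordered valued differential fields.
Let $M\supseteq E^>$ be a subgroup of $K^>$ and $\chi\colon M\to(K^*)^>$ a group morphism extending $\phi|_{E^>}$ such that, for $m\in M$,
\[
m\asymp1\ \Rightarrow\ m\in E,\qquad\qquad m\prec1\ \Rightarrow\ \chi(m)\prec1.
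\]
Then $\phi$ and $\chi$ have a common extension to an ordered valued field embedding $E(M)\to K^*$.
The field $E(M)$ has value group $v(M)$ and the same residue field as $E$.
If $m^\dagger$ lies in $E(M)$ and is mapped to $\chi(m)^\dagger$ for each $m\in M$, then this is an embedding of differential fields.
\end{lem}
\begin{proof}
Let $(m_i)$ be representatives of the cosets of $E^>$ in $M$.
The values $vm_i$ are distinct modulo $\Gamma_E$.
So a nonzero element of the ring $E[M]$ is uniquely a finite sum $\sum e_im_i$ with $e_i\in E$, and exactly one of the terms is dominant.
The corresponding term is dominant in $\sum\phi(e_i)\chi(m_i)$, and it has the same sign.
All assertions follow.
\end{proof}

\subsection{The key embedding lemma}\label{sec:key}

\begin{ass}
In this subsection, $\kappa$ is an infinite cardinal at least the size of the language, and $\KK$ and $\KK^*$ are $\kappa^+$-saturated.
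We fix $F\prece\KK$ with $|F|\les\kappa$ and $J\cap F\subseteq(D\cap F)^\dagger$.
We also fix a good map $\phi\colon E\to E^*$ with $E\subseteq F$ and $\kk_E=\kk_F$ that has no proper extension to a good map with domain inside $F$.
\end{ass}

We show in three steps that $E=F$.

\begin{lem}\label{step1}
The field $E$ is $\dd$-henselian, and every $f\in F\setminus E$ has the form $b+z$ with $b\in E$ and $vz\notin\Gamma_E$.
\end{lem}
\begin{proof}
An extension of $\phi$ to an embedding of an immediate extension of $E$ inside $F$ is good, and therefore it is not proper.
Since $\kk_E=\kk_F$ is linearly surjective, Fact~\ref{facts}\ref{f:dh}, applied to $F$ and to $K^*$, shows that $E$ is $\dd$-henselian.

If $v(f-E)$ had no largest element, then $f$ would be a pseudolimit of a divergent pc-sequence in $E$.
The image of this sequence has a pseudolimit in $K^*$ by saturation, so Fact~\ref{facts}\ref{f:pc} would extend $\phi$ to $E\langle f\rangle$.
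Hence there is $b\in E$ with $v(f-b)$ maximal.
As $E$ and $F$ have the same residue field, $v(f-b)\notin\Gamma_E$.
\end{proof}

\begin{lem}\label{step2}
If $y\in F^\x$ and $y^\dagger\in E$, then $y\in E$.
\end{lem}
\begin{proof}
We apply Lemma~\ref{mon} to $M=\{y\in F^>:y^\dagger\in E\}$.
Let $y\in M$ with $y\asymp1$, and put $u=\pi(y)\in E$.
Then $(y/u)^\dagger\in\oo_E$, so $(y/u)^\dagger=g^\dagger$ for some $g\in E^\x$ by Lemma~\ref{dh}\ref{dh:units}.
Thus $y/(ug)\in C\cap F\subseteq\kk_F$, and so $y\in E$.
It follows that $M/E^>$ embeds into $\Gamma/\Gamma_E$ and is torsion-free.

We claim that $\phi|_{E^>}$ extends to a morphism $\chi\colon M\to(K^*)^>$ with $\chi(y)^\dagger=\phi(y^\dagger)$ for all $y\in M$.
By saturation it is enough to define $\chi$ on each subgroup that is finitely generated over $E^>$.
Such a subgroup is a direct product $E^>\x y_1^{\Z}\x\dots\x y_n^{\Z}$.
Each $\phi(y_i^\dagger)$ lies in $(K^*)^\dagger$, and we send $y_i$ to any positive element with this logarithmic derivative.
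This proves the claim.

If $y\prec1$, then $y^\dagger<U$, so $\chi(y)^\dagger<U^*$ and $\chi(y)\prec1$.
Thus Lemma~\ref{mon} extends $\phi$ to $E(M)$.
To see that the extension is good, let $y\in M$ and suppose that $vy\in n\Gamma$ or $v\chi(y)\in n\Gamma^*$.
In either case $y^\dagger/n\in K^\dagger$, by Lemma~\ref{adm}\ref{a:div} and because $\phi$ is good.
Take $z\in F^>$ with $z^\dagger=y^\dagger/n$.
Then $z\in M$, $vy=n\,vz$, and $v\chi(y)=n\,v\chi(z)$.
So $\Gamma/v(M)$ and $\Gamma^*/v(\chi M)$ are torsion-free.
The maximality of $\phi$ now gives $M=E^>$.
\end{proof}

\begin{prop}\label{key}
$E=F$.
\end{prop}
\begin{proof}
Suppose not.
We first observe:
\begin{quote}
If $z\in F^\x$ and $vz\notin\Gamma_E$, then $z=em$ for some $e\in E^\x$ and $m\in D\cap F$ with $m^\dagger\in J\setminus\{0\}$ and $v(m^\dagger)\notin\Gamma_E$.
\end{quote}
Indeed, $z^\dagger\notin E$ by Lemma~\ref{step2}, so $z^\dagger=b+w$ with $b\in E$ and $vw\notin\Gamma_E$ by Lemma~\ref{step1}.
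In type~(II) we have $w\prece z^\dagger\prece a$ and $vw\neq va$.
So $w\in J$ in both types.
Take $m\in D\cap F$ with $m^\dagger=w$.
Then $(z/m)^\dagger=b$, so $z/m\in E$ by Lemma~\ref{step2}.

Lemma~\ref{step1} provides $z_0\in F^\x$ with $vz_0\notin\Gamma_E$.
Iterating the observation gives $e_n\in E^\x$ and $m_n\in D\cap F$ with
\[
z_n=e_nm_n,\qquad z_{n+1}=m_n^\dagger\in J,\qquad vz_n\notin\Gamma_E.
\]
By Lemma~\ref{weak}\ref{w:big} we have $z_{n+1}\succe1$, and so $z_{n+1}\succ1$.
The two summands of $z_n^\dagger=e_n^\dagger+z_{n+1}$ have different valuations, so $z_{n+1}\prece z_n^\dagger$.
By \eqref{small},
\begin{equation}\label{descent}
z_1\succ z_2\succ z_3\succ\cdots\succ1.
\end{equation}

Say that $x\in(K^*)^>$ \emph{matches} $m_n$ if $vx$ realizes the image under $\phi$ of the cut of $vm_n$ in $\Gamma_E$.
We claim that there are $m_n^*\in D^*$ matching $m_n$ with $(m_n^*)^\dagger=\phi(e_{n+1})m_{n+1}^*$ for all $n$.
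By saturation, it is enough to arrange this for $n\les N$, with $m_{N+1}^*$ required only to match $m_{N+1}$.
Such an $m_{N+1}^*$ exists by Lemma~\ref{adm}\ref{a:dense} and saturation.
Now proceed by downward induction.
Suppose that $m_{n+1}^*$ matches $m_{n+1}$, and put $z_{n+1}^*=\phi(e_{n+1})m_{n+1}^*$.
Then $z_{n+1}^*$ has the sign of $z_{n+1}$, and its valuation realizes the corresponding cut.
In particular, $z_{n+1}^*\succ1$ and $z_{n+1}^*\in J^*$.
By Lemma~\ref{adm}\ref{a:D}, choose $m_n^*\in D^*$ with $(m_n^*)^\dagger=z_{n+1}^*$.
For $e\in E^\x$, the elements
\[
(m_n/e)^\dagger=z_{n+1}-e^\dagger\qquad\text{and}\qquad(m_n^*/\phi(e))^\dagger=z_{n+1}^*-\phi(e^\dagger)
\]
are both $\succ1$ and have the same sign.
So $m_n^*$ matches $m_n$ by Lemma~\ref{weak}\ref{w:mono}, and the claim is proved.

The proof of \eqref{descent} applies also to the elements $z_n^*=\phi(e_n)m_n^*$.
Let $M$ be the group of finite products $y=e\prod_im_i^{q_i}$ with $e\in E^>$ and $q_i\in\Q$, and put $\chi(y)=\phi(e)\prod_i(m_i^*)^{q_i}$.
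Suppose that some $q_i$ is nonzero, and let $n$ be the least such index.
Then
\[
y^\dagger\sim e^\dagger+q_nz_{n+1}\qquad\text{and}\qquad\chi(y)^\dagger\sim\phi(e^\dagger)+q_nz_{n+1}^*,
\]
and again both are $\succ1$ and have the same sign.
So $y\not\asymp1$, which shows that $\chi$ is well defined, and $y\prec1$ if and only if $\chi(y)\prec1$.
Lemma~\ref{mon} therefore extends $\phi$ to the differential subfield $E(M)$ of $F$.
The value groups of $E(M)$ and its image are obtained from $\Gamma_E$ and $\Gamma_{E^*}$ by adding divisible groups, so the extension is good.
This contradicts the maximality of $\phi$.
\end{proof}

\section{Adjoining exponential integrals}\label{sec:adjoin}

\begin{ass}
In this section, $\kk$ is a linearly surjective ordered differential field in which $\kk^\dagger$ is convex.
All valued differential fields are ordered and have residue field $\kk$.
\end{ass}

The construction below is a version of the familiar way to build transseries one exponential level at a time; compare \cite[Appendix~A]{adh} and \cite[\S6]{pc}.
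For the sake of Theorem~\ref{int:ex}(iii), we allow the sign axiom to be reversed at prescribed values.

Given $E$, let $U=\{s\in\OO_E:\res(s)\in\kk^\dagger\}$, which is a convex subgroup of $E$.
Let $\Sigma\subseteq\Gamma_E^<$.
For $t\in E\setminus U$, write $t\rhd0$ if either $t>0$ and $vt\notin\Sigma$, or $t<0$ and $vt\in\Sigma$.
This defines a group ordering of $E/U$.
Call $E$ a \textbf{$\Sigma$-field} if $f^\dagger\rhd0$ for all $f\succ1$.
Every $\emptyset$-field is a weak pre-$H$-field.
Immediate extensions and unions of chains of $\Sigma$-fields are $\Sigma$-fields.

\begin{lem}\label{adjoin}
Let $E$ be a $\dd$-henselian $\Sigma$-field and $S$ an additive subgroup of $E$ with $S\cap E^\dagger=\{0\}$.
Then $E$ extends to a spherically complete, hence $\dd$-henselian, $\Sigma$-field $E_S$ with a group morphism $s\mapsto\ee^s\colon S\to E_S^>$ such that:
\begin{enumerate}
\item $(\ee^s)^\dagger=s$ for all $s\in S$;
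\item $(\rv e,s)\mapsto\rv(e\ee^s)$ is a bijection $\RV_E^\x\x S\to\RV_{E_S}^\x$;
\item $E_S^\dagger=E^\dagger+S+\oo_{E_S}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $L$ be the fraction field of the group ring $E[\ee^S]$, with the derivation given by (i).
The map $ve\mapsto-e^\dagger+U$ is an order embedding $\Gamma_E\to E/U$.
Since $U\subseteq E^\dagger$, the group $S$ embeds into $E/U$ and meets the image of $\Gamma_E$ trivially.
So $v(e\ee^s)=-(e^\dagger+s)+U$ extends to a valuation on $L$ for which each nonzero element of $E[\ee^S]$ has a unique dominant term $e\ee^s$.
We order $L$ by the sign of the coefficient $e$.
Then $L$ has residue field $\kk$ and satisfies (ii).

For a term $y=e\ee^s$, the element $t=y^\dagger$ lies in $E$, and $y\prec1$ if and only if $-t\rhd0$.
We claim that $y\prec1$ implies $y'=ty\prec1$.
This is clear if $t\prece1$.
If $t\succ1$, then $ty$ is a term with $(ty)^\dagger=t+t^\dagger\sim t$ by \eqref{small}, so again $ty\prec1$.
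Every element of $\oo_L$ has the form $p/(1+q)$, where $p$ and $q$ are sums of terms $\prec1$.
Hence $L$ has small derivation.
If $f\in L^\x$ and $f\sim y$, then $f^\dagger\in y^\dagger+\oo_L$, so $L$ is a $\Sigma$-field.
Let $E_S$ be a spherically complete immediate extension of $L$, and use \eqref{imm}.
\end{proof}

Our constructions start from the following field.
Give $\kk(a_n^{\Q}:n\ges0)$ the ordering and valuation for which $a_n>0$ and $a_n\succ a_{n+1}^k\succ1$ for all $k\ges1$.
Extend the derivation of $\kk$ by $a_n^\dagger=a_{n+1}$.
If $y=u\prod a_i^{q_i}$ with $u\in\kk^\x$, and $n$ is least with $q_n\ne0$, then $y^\dagger\sim q_na_{n+1}$.
As in the last proof, it follows that this field has small derivation and is an $\emptyset$-field.
Fix a spherically complete immediate extension $E_0$ of it.
By \eqref{imm},
\[
E_0^\dagger=U+\textstyle\sum_{n\ges1}\Q a_n.
\]

\begin{prop}\label{exist}
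\leavevmode
\begin{enumerate}
\item\label{e:I} There is a nontrivially valued $\dd$-henselian weak pre-$H$-field with exponential integration and residue field $\kk$.
Any such field is a pre-$H$-field if and only if $\kk^\dagger=\kk$.
\item\label{e:II} Suppose that $\kk^\dagger=\kk$, and let $V$ be an additive subgroup of $\kk$.
Then there are a $\dd$-henselian pre-$H$-field $K$ containing $\kk$ as a lift and an $a\succ1$ with $K^\dagger=aV+a\oo$.
Its value group has $V$ as a quotient.
\end{enumerate}
\end{prop}
\begin{proof}
For (i), let $E_{n+1}=(E_n)_{S_n}$, where $S_n$ is a complement of the $\Q$-subspace $E_n^\dagger$ in $E_n$.
Then $E_{n+1}^\dagger=E_n+\oo_{E_{n+1}}$, and $\bigcup_nE_n$ is as required.
The second assertion follows from Lemmas~\ref{dh}\ref{dh:units} and \ref{weak}\ref{w:mono},\ref{w:preH}.

For (ii), put $a=a_0$ and $E_1=(E_0)_{aV}$.
Inductively, $E_n^\dagger=aV\oplus G_n$ for a $\Q$-subspace $G_n$ of $a\oo_{E_n}$.
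Let $E_{n+1}=(E_n)_{S_n}$, where $S_n$ is a complement of $G_n$ in $a\oo_{E_n}$.
Then $K=\bigcup_nE_n$ works, and $\Gamma\cong K^\dagger/\OO$ maps onto $V$.
\end{proof}

The last lemma of this section is needed only in \S\ref{sec:hidden}.
Its proof adapts the usual argument for the uniqueness of maximal immediate extensions of valued vector spaces.

\begin{lem}\label{match}
Suppose that $\kk^\dagger=\kk$.
Let $E$ be a $\Sigma$-field and $\tilde E$ a $\tilde\Sigma$-field, both spherically complete, with $E^\dagger$ and $\tilde E^\dagger$ divisible.
Let $\theta\colon\RV_E\to\RV_{\tilde E}$ be an isomorphism that carries $\Sigma$ to $\tilde\Sigma$.
Let $I\supseteq E^\dagger$ be an $\OO_E$-submodule of $E$, and put $\tilde I=\rv^{-1}(\theta(\rv I))$.
Then for every $\Q$-linear complement $S$ of $E^\dagger$ in $I$ there is a $\Q$-linear complement $\tilde S$ of $\tilde E^\dagger$ in $\tilde I$ such that $\theta$ extends to an isomorphism $\RV_{E_S}\to\RV_{\tilde E_{\tilde S}}$.
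\end{lem}
\begin{proof}
Nonzero elements of $E/\OO_E$ have well-defined leading terms.
Call a $\Q$-linear bijection $\tau$ between subspaces of $I/\OO_E$ and $\tilde I/\OO_{\tilde E}$ \emph{compatible} if $\rv(\tau x)=\theta(\rv x)$ for all $x\neq0$.
Here $U=\OO_E$, so $E^\dagger/\OO_E\cong\Gamma_E$.
Since $\theta$ preserves $\dagger$, the rule $e^\dagger\mapsto\tilde e^\dagger$ for $\rv\tilde e=\theta(\rv e)$ gives a compatible map $E^\dagger/\OO_E\to\tilde E^\dagger/\OO_{\tilde E}$.
Extend it to a maximal compatible map $\tau$, with domain $X$.

Suppose that $x\in I/\OO_E$ is not in $X$.
For $y\in X$, consider the open ball
\[
B_y=\{z\in\tilde E:\rv(z-\tau y)=\theta(\rv(x-y))\}.
\]
We check that $B_{y_1}$ meets $B_{y_2}$ for $y_1\neq y_2$, working with representatives of the classes involved.
Since $\theta$ preserves $\oplus$, there are $w_1,w_2\in\tilde E$ with $\rv w_i=\theta(\rv(x-y_i))$ and $w_1-w_2\sim\tau y_2-\tau y_1$.
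Then $\tau y_i+w_i\in B_{y_i}$.
The difference of these two points is $\prec w_1-w_2$, hence $\prec w_1$ or $\prec w_2$, so one of them lies in both balls.
Thus the $B_y$ form a chain, and they have a common point $\tilde x$ by spherical completeness.
Sending $x$ to the class of $\tilde x$ extends $\tau$ compatibly, a contradiction.
So $X=I/\OO_E$, and by symmetry $\tau$ is onto $\tilde I/\OO_{\tilde E}$.

Lift $\tau|_S$ to a $\Q$-linear map $s\mapsto\tilde s\in\tilde I$, and let $\tilde S$ be its image.
Extend $\theta$ by $\rv(e\ee^s)\mapsto\rv(\tilde e\ee^{\tilde s})$, where $\rv\tilde e=\theta(\rv e)$.
This bijection preserves multiplication and signs.
It preserves $\dagger$, because $\tau$ sends the class of $e^\dagger+s$ to that of $\tilde e^\dagger+\tilde s$.
Hence it preserves the ordering of the value group, which is determined by $\dagger$, signs, and $\Sigma$.
It therefore also preserves $\oplus$.
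\end{proof}

\section{Main results}\label{sec:main}

\subsection{The Equivalence Theorem}
Let $\KK$ and $\KK^*$ be admissible structures of the same type and in the same language.

\begin{thm}[Equivalence Theorem]\label{eqthm}
Good maps are partial elementary maps from $\KK$ to $\KK^*$.
\end{thm}
\begin{proof}
Let a good map be given, and let $\kappa$ be an infinite cardinal bounding the sizes of its domain and of the language.
We may pass to $\kappa^+$-saturated elementary extensions of $\KK$ and $\KK^*$.
It suffices to show that the good maps with domain of size at most $\kappa$ form a back-and-forth system.

Let $\phi\colon E\to E^*$ be such a map and let $f\in K$.
By L\"owenheim--Skolem and Lemma~\ref{adm}\ref{a:D}, there is $F\prece\KK$ containing $E$ and $f$ with $|F|\les\kappa$ and $J\cap F\subseteq(D\cap F)^\dagger$.
By saturation and Lemma~\ref{reslem}, $\phi$ extends to a good map on $E\kk_F$.
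Unions of chains of good maps are good, so this map has a maximal good extension with domain inside $F$.
That domain is $F$ by Proposition~\ref{key}.
The other direction is symmetric.
\end{proof}

\begin{cor}\label{ake}
In type~\textup{(I)}, $\KK\equiv\KK^*$ if and only if $\kk\equiv\kk^*$.
\end{cor}
\begin{proof}
If $\kk\equiv\kk^*$, then the identity on $\Q$ is a good map.
The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{int:ake}]
Lifts exist by Fact~\ref{facts}\ref{f:lift}, so the equivalence follows from Corollary~\ref{ake}.
The description of the residue fields follows from Lemma~\ref{adm}\ref{a:iso} and Proposition~\ref{exist}\ref{e:I}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{int:rv}]
First let $K$ be any field satisfying the hypotheses.
If $g\in K^\dagger$ and $h\prec g$, then $g+h\in K^\dagger$ by \ref{L1}, so $h\in K^\dagger$.
Also, $v(K^\dagger\setminus\OO)=\Psi$ by Lemma~\ref{weak}\ref{w:preH}.
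Hence $K^\dagger=K$ if $\inf\Psi=-\infty$, and $a\oo\subseteq K^\dagger\subseteq a\OO$ with $a\succ1$ if $\inf\Psi=va$.

Now write $K,K^*$ for $K_1,K_2$, and suppose that $\RV_K\equiv\RV_{K^*}$.
If $\inf\Psi=-\infty$, then the same holds in $K^*$, and Theorem~\ref{int:ake} applies.
So let $\inf\Psi=va$.
We may assume that $K$ and $K^*$ are equipped with lifts and are $\aleph_1$-saturated.
Use \eqref{small} and Lemma~\ref{adm}\ref{a:D} to choose $a_0,a_1,\ldots\in D$ with $a_0^\dagger=a^\dagger$ and $a_{n+1}^\dagger=a_n^{\dagger\dagger}$.
Then
\[
a\asymp a_0\succ a_1\succ\cdots\succ1\qquad\text{and}\qquad a_n^\dagger=c_na_{n+1}\ \text{ with }c_n\in C^>.
\]

Let $(r_n)$ realize in $\RV_{K^*}$ the type of $(\rv a_n)$ in $\RV_K$.
Then $r_n^\dagger/r_{n+1}$ is a positive constant of the residue field, so it is the residue of a constant $c_n^*\in\kk^*$.
Choose $a_0^*$ with $\rv a_0^*=r_0$, and put $a_{n+1}^*=(a_n^*)^\dagger/c_n^*$.
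By induction, $\rv a_n^*=r_n$.
Each $r_n$ is positive and has roots of all orders, so $a_n^*\in D^*$ by henselianity.
Since $va_0^*=\inf\Psi^*$, naming $a_0$ and $a_0^*$ yields admissible structures of type~(II).
The group $V$ is definable in $\RV_K$ from $\rv a_0$, because a nonzero $u\in\kk$ lies in $V$ exactly when $\rv(ua_0)$ is in the image of $\dagger$.
So $c_n\mapsto c_n^*$ is elementary from $(\kk,V)$ to $(\kk^*,V^*)$.
It gives an embedding of the constant field $E=\Q(c_0,c_1,\dots)$ into $\kk^*$.

If $y=\prod a_i^{q_i}$ and $n$ is least with $q_n\neq0$, then $y^\dagger\sim q_nc_na_{n+1}$.
So $y\not\asymp1$, and $y\prec1$ if and only if $q_n<0$.
The same holds in $K^*$.
By Lemma~\ref{mon}, $a_n^q\mapsto(a_n^*)^q$ extends our embedding to a good map on $E(a_n^{\Q}:n\ges0)$.
Hence $K\equiv K^*$ by Theorem~\ref{eqthm}.
The converse holds because $\RV_K$ is uniformly interpretable in $K$.
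\end{proof}

If the residue fields are real closed, then $C^>\subseteq D$, and in this proof we can take $a_0=|a|$ and $c_n=1$.
In that case the theory of $K$ is determined by that of $(\kk,V)$.

\begin{cor}\label{elemext}
Let $K\subseteq L$ be an extension of ordered valued differential fields.
If both satisfy the hypotheses of Theorem~\ref{int:ake} and $\res(K)\prece\res(L)$, then $K\prece L$.
If both satisfy the hypotheses of Theorem~\ref{int:rv} and $\RV_K\prece\RV_L$, then $K\prece L$.
\end{cor}
\begin{proof}
Extend a lift of $\res(K)$ to a lift of $\res(L)$.
We obtain admissible structures of the same type.
In type~(II), the same $a$ serves for both fields, and $(\kk,V)\prece(\kk_L,V_L)$.
In both types, $L^\dagger\cap K=K^\dagger$, so $\Gamma_L/\Gamma_K$ is torsion-free by Lemma~\ref{adm}\ref{a:div}.
Thus the inclusion is a good map.
\end{proof}

\begin{cor}\label{stab}
Every subset of $\kk^n$ definable with parameters in an admissible structure $\KK$ is definable with parameters in $\kk$.
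\end{cor}
\begin{proof}
In an elementary extension of $\KK$, let $u$ and $\tilde u$ be tuples from the lift that have the same type over $\kk$, as computed in the lift.
By Lemma~\ref{reslem}, the identity on $K$ extends to a good map with $u\mapsto\tilde u$.
So $u$ and $\tilde u$ have the same type over $K$, and compactness finishes the proof.
\end{proof}

This gives Theorem~\ref{int:nip}(i).

\subsection{Relative quantifier elimination}
For admissible $\KK$, let $K^\partial$ be the two-sorted structure consisting of the ordered valued differential field $K$, its residue field with all the structure of $\kk$, and the residue map.
Thus the lift is forgotten.
Let $K^\circ$ be the result of also forgetting the derivation on the sort $K$.

\begin{thm}\label{qe}
Let $x$ be a tuple of variables of sort $K$.
Every formula $\varphi(x)$ of $K^\partial$ is equivalent in $K^\partial$ to $\vartheta(x,x',\dots,x^{(r)})$ for some $r$ and some formula $\vartheta$ of $K^\circ$.
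In type~\textup{(II)}, $\vartheta$ may have parameters from $\Q\langle a\rangle$.
\end{thm}
\begin{proof}
We may assume that the language is countable and $\KK$ is $\aleph_1$-saturated.
Let $\phi\colon E\to\tilde E$ be an isomorphism between countable differential subfields of $K$ that is elementary for $K^\circ$ and, in type~(II), fixes $a\in E$.
By compactness, it is enough to show that $\phi$ is elementary for $K^\partial$.

Take a countable $\kk_1\prece\res(K)$ containing $\res(E)$ with the following property: if $e\in E^\x$ and $ve\in n\Gamma$, then $\rv(e)u$ is the $n$th power of a positive element of $\RV_K$ for some $u\in\kk_1^\x$.
Extend $\phi$ to $E\cup\kk_1$ so that it remains elementary for $K^\circ$.
By Facts~\ref{resext} and \ref{facts}\ref{f:dh}, $\phi|_E$ extends to an isomorphism $\phi_1\colon E_1\to\tilde E_1$ between $\dd$-henselian subfields of $K$, where $\Gamma_{E_1}=\Gamma_E$ and $\res(E_1)=\kk_1$, and $\phi_1$ induces $\phi$ on $\kk_1$.
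The leading term of any $e\in E_1^>$ is $\rv(e_0)u$ with $e_0\in E$ and $u\in\kk_1$.
So, by henselianity, $e$ is an $n$th power in $K$ if and only if $\phi_1(e)$ is.

Let $M$ be the group of positive roots in $K$ of elements of $E_1^>$, and put $\chi(e^{1/n})=\phi_1(e)^{1/n}$.
If $y\in M$ is a unit, then its residue is algebraic over $\kk_1$ and so lies in $\kk_1$.
Then $y\in E_1$, since $E_1$ is henselian.
Thus Lemma~\ref{mon} extends $\phi_1$ to $E_1(M)$.
By the choice of $\kk_1$ and the elementarity of $\phi$, the groups $\Gamma/v(M)$ and $\Gamma/v(\chi M)$ are torsion-free.
Finally, choose a lift of $\kk_1$ in $E_1$, and extend this lift and its image under $\phi_1$ to lifts of $\res(K)$.
This gives two admissible structures on $K$, between which our map is good.
Now apply Theorem~\ref{eqthm}.
\end{proof}

\begin{cor}\label{nip}
If $\KK$ is admissible and $\kk$ has NIP, then $K^\partial$ has NIP.
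\end{cor}
\begin{proof}
By Theorem~\ref{qe}, it is enough to show that $K^\circ$ has NIP.
We may assume that $K$ is $\aleph_1$-saturated, so $v\colon K^>\to\Gamma$ has a multiplicative section.
The associated angular component map preserves signs, and hence it defines the ordering of $K$ from that of $\res(K)$.
A henselian valued field of equicharacteristic~$0$ with an angular component map has NIP if its residue field does \cite{delon,bb,gs}.
This remains true when the residue field has extra structure; see \cite[\S7.1]{pc} and \cite{js}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{int:nip}\textup{(ii)}]
The ordered differential field $K$ is linearly surjective by Lemma~\ref{dh}\ref{dh:ls}.
So Proposition~\ref{exist}\ref{e:I} gives a $\dd$-henselian weak pre-$H$-field $(L,\dot\OO)$ with exponential integration and residue field $K$.
Give $L$ the composite valuation, which has residue field $\kk$ and is $\dd$-henselian by Lemma~\ref{dh}\ref{dh:comp}.
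Let $f\succ1$ in $L$.
Either $f\notin\dot\OO$, or the residue of $f$ in $K$ is $\succ1$, and in both cases $f^\dagger>0$.
So $L$ is a weak pre-$H$-field, and it has NIP by Corollary~\ref{nip}.
The convex set $\dot\OO$ is externally definable in $L$, so naming it preserves NIP \cite{shelah}.
The resulting structure interprets $K$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{New instances of Theorem~\ref{int:ake}}\label{sec:new}
A linear differential equation of positive order over an ordered differential field has a solution in a purely transcendental differential field extension.
This solution can be taken nonzero, and the extension can be ordered.
Iterating, we obtain a countable linearly surjective ordered differential field $\kk$ with exponential integration in which $\Q$ is relatively algebraically closed.
By Proposition~\ref{exist}\ref{e:I}, it is the residue field of a $\dd$-henselian pre-$H$-field with exponential integration in which $2$ is not a square.

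Next, give $\T$ the valuation ring $\dot\OO=\{f:|f|\les e^{x/n}\text{ for all }n\ges1\}$.
This is the flattening of the usual valuation, and it is $\dd$-henselian by \cite[Lemma~14.1.2]{adh}, since $\T$ is newtonian.
Clearly $(\T,\dot\OO)$ is a weak pre-$H$-field with exponential integration.
It is not a pre-$H$-field, because $e^x\notin\dot\OO$ and $(e^x)^\dagger=1$.

\subsection{Condition (L1) cannot be omitted}\label{sec:L1}
Here we prove Theorem~\ref{int:ex}(i).
The group of logarithmic derivatives of an immediate extension remembers the smaller field, so we are in effect working with immediate pairs of valued fields.
That such pairs can be wild goes back to Delon \cite{delon-pairs}.

By Proposition~\ref{exist}\ref{e:I} and L\"owenheim--Skolem, there is a countable nontrivially valued $\dd$-henselian pre-$H$-field $K$ with exponential integration and residue field $\kk$.
Then $\Gamma$ is divisible and $\Psi=\Gamma^<$.
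The theorem is a consequence of \eqref{imm} and the next two lemmas.

\begin{lem}\label{defH}
For each nontrivial proper convex subgroup $H$ of $\Gamma$, there is an immediate $\dd$-henselian pre-$H$-field extension $L$ of $K$ with
\[
H=\{\gamma\in\Gamma:\text{every $f\in L$ with $vf\ges-|\gamma|$ lies in $L^\dagger$}\}.
\]
\end{lem}
\begin{proof}
Let $\dot v$ be the coarsening of $v$ by $H$.
It has small derivation: if $vf>H$, write $f=ug^2$ with $u\asymp1$, and note that $f'\prece g$ and $vg>H$.
Its residue field $\dot K$ carries a nontrivial valuation induced by $v$.
This valuation is $\dd$-henselian, as we see by lifting differential polynomials to $\OO$.
So $\dot K$ is linearly surjective by Lemma~\ref{dh}\ref{dh:ls}.

Let $(L,\dot v)$ be a spherically complete immediate extension of $(K,\dot v)$, and give $L$ the composite valuation $v$.
Then $L$ is an immediate extension of $K$, and it is $\dd$-henselian by Lemma~\ref{dh}\ref{dh:comp}.
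So it is a pre-$H$-field with $L^\dagger=K+\oo_L$.
Since $L$ and $K$ have the same residue field for $\dot v$, every $f\in L$ with $\dot vf\ges0$ lies in $L^\dagger$.

Now let $\gamma<H$, and take $t_n\in K$ with $vt_n=\gamma/n$ for $n\ges1$.
The values $\dot vt_n$ are strictly increasing.
So for each set $A$ of positive integers, there is $f_A\in L$ such that $f_A-\sum_{n\in A,\,n\les k}t_n\prec t_k$ for all $k$.
These elements satisfy $vf_A\ges\gamma$ and are pairwise distinct modulo $\oo_L$.
Since $K$ is countable, some $f_A$ is not in $L^\dagger$.
\end{proof}

\begin{lem}\label{cuts}
As $H$ ranges over the nontrivial proper convex subgroups of $\Gamma$, the structures $(\Gamma,\psi,H)$ have $2^{\aleph_0}$ different theories.
\end{lem}
\begin{proof}
Fix $\alpha_0<0$ and put $\alpha_{n+1}=\psi(\alpha_n)/2$.
Let $\mathcal X_n$ be the set of upward closed $X\subseteq\Gamma$ with $\alpha_n/2\in X$ and $2\alpha_n\notin X$.
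It is a nonempty closed subset of the compact space $2^\Gamma$.
For $X\in\mathcal X_n$, the set $H(X)=\{0\}\cup\psi^{-1}(X)$ is a nontrivial proper convex subgroup of $\Gamma$.
Because $\Psi=\Gamma^<$, we can define $X$ from $H(X)$ by $X=\psi(H(X)\setminus\{0\})\cup\Gamma^{\ges0}$.

For $X\in\mathcal X_{n+1}$, put
\[
T_n^+(X)=\{\gamma:\gamma>\alpha_n+H(X)\},\qquad T_n^-(X)=T_n^+(X)\cup(\alpha_n+H(X)).
\]
As $\psi(\alpha_n)=2\alpha_{n+1}\notin X$, we have $\alpha_n\notin H(X)$, so both sets belong to $\mathcal X_n$.
Whether $\gamma\in T_n^\pm(X)$ depends only on $\gamma$ and on whether $\psi(\gamma-\alpha_n)\in X$.
So the maps $T_n^\pm\colon\mathcal X_{n+1}\to\mathcal X_n$ are continuous.
By compactness, for each sequence of signs $(\epsilon_n)$ there are $X_n\in\mathcal X_n$ with $X_n=T_n^{\epsilon_n}(X_{n+1})$ for all $n$.

Put $H=H(X_0)$.
The stabilizer of $X_n$ under translation is $H(X_{n+1})$.
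So each $X_n$ is definable in $(\Gamma,\psi,H)$ by a parameter-free formula that does not depend on the signs.
Finally, $\Gamma/H(X_{n+1})$ is divisible, so the image of $X_n$ in it has a least element if and only if $\epsilon_n$ is $-$.
Thus the theory of $(\Gamma,\psi,H)$ determines $(\epsilon_n)$.
\end{proof}

\subsection{Neither (L2) nor the sign axiom can be omitted}\label{sec:hidden}
We prove Theorem~\ref{int:ex}(ii) and (iii) together.
In both cases we make certain values definable, and we hide information in the lower order terms of the corresponding logarithmic derivatives.

Let $E_0$ and $(a_n)$ be as in \S\ref{sec:adjoin}.
For $A\subseteq\{3,4,\dots\}$, use spherical completeness to choose $s_A\in E_0$ with
\[
s_A-a_2^{1/2}-\sum_{n\in A,\,n\les k}a_2^{1/n}\ \prec\ a_2^{1/k}\qquad\text{for all }k\ges2.
\]
No element of $E_0^\dagger$ has valuation $vs_A=va_2/2$.
So we can form the $\emptyset$-field $E_1^A=(E_0)_{\Q s_A}$.
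Put $b=\ee^{s_A}$.
Then $vb\notin\Gamma_{E_0}$, and $1\prec b\prec a_1$ since $1\prec s_A\prec a_2$.
For $e\in E_0^\x$ and $q\in\Q^\x$, the leading term of $(eb^q)^\dagger=e^\dagger+qs_A$ does not depend on $A$.
As at the end of the proof of Lemma~\ref{match}, it follows that the structures $\RV_{E_1^A}$ are all isomorphic, by maps that fix $\RV_{E_0}$ and respect $\rv b$.

For extensions $E$ of $E_1^A$, we define $\Sigma$ and an $\OO_E$-module $I(E)$ as follows:
\begin{align*}
\text{for (ii):}\quad&\Sigma=\emptyset,&&I(E)=\{f\in E:f\prece a_0g\text{ for some $g\in E^\x$ with }g^\dagger\prece b\};\\
\text{for (iii):}\quad&\Sigma=\{va_0,vb\},&&I(E)=E.
\end{align*}
No element of $(E_1^A)^\dagger$ has valuation $va_0$ or $vb$, so $E_1^A$ is a $\Sigma$-field in both cases.
Also $(E_1^A)^\dagger\subseteq a_1\OO_{E_1^A}\subseteq I(E_1^A)$.
Build $E_{n+1}^A=(E_n^A)_{S_n}$, where $S_n$ is a $\Q$-linear complement of $(E_n^A)^\dagger$ in $I(E_n^A)$.
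Then $(E_{n+1}^A)^\dagger=I(E_n^A)+\oo_{E_{n+1}^A}$ is divisible and contained in $I(E_{n+1}^A)$, so the construction continues.
The union $K_A=\bigcup_nE_n^A$ is a $\dd$-henselian $\Sigma$-field with $K_A^\dagger=I(K_A)$.
Its value group $K_A^\dagger/\OO$ is divisible.

The set $\rv I(E)$ is definable in $\RV_E$ from $\rv a_0$ and $\rv b$.
We build the tower for $A=\emptyset$ first, and then use Lemma~\ref{match} to choose the complements for every other $A$.
In this way all the $\RV_{K_A}$ are isomorphic.

We have $f^\dagger\succ1$ for all $f\succ1$ in $K_A$, so $K_A$ is pre-$\dd$-valued.
In case (ii) it is thus a pre-$H$-field.
In case (iii) it is of $H$-type: if $f\succe g\succ1$ and $f^\dagger\prec g^\dagger$, then $(g/f)^\dagger\sim g^\dagger\rhd0$, which contradicts $g/f\prece1$.
So the $K_A$ lie in the required classes.
It remains to show that the theory of $K_A$ determines~$A$.

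\medskip\noindent\emph{Claim.}
There is a parameter-free formula, independent of $A$, that defines in $K_A$ a nonempty set of pairs $(\tilde a,\tilde b)$, each of which satisfies $\tilde a^\dagger\sim a_1$ and $\tilde b\asymp b$.

\smallskip
In case (iii), $\Sigma=\{v(f^\dagger):f\succ1,\ f^\dagger<0\}$ is definable, and hence so are its elements $va_0<vb$.
Take the pairs with $\tilde a\asymp a_0$ and $\tilde b\asymp b$.

In case (ii), let $H$ be the convex subgroup $\{vg:g^\dagger\prece b\}$ of $\Gamma$.
The definable set $v(K_A^\dagger\setminus\{0\})$ consists of the $\gamma$ with $\gamma+H\ges va_0+H$.
Its stabilizer is $H$, and its least coset is $va_0+H$, so both of these are definable.
Since $b\in K_A^\dagger$, the value $vb$ is the least element of $\{v(g^\dagger):vg\in H\}$, so it is definable too.
Take the pairs with $v\tilde a\in va_0+H$ and $\tilde b\asymp b$.
For these, $\tilde a^\dagger-a_1\prece b\prec a_1$.
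This proves the claim.

\medskip
Let $(\tilde a,\tilde b)$ be any such pair, and put $p=\tilde a^{\dagger\dagger}$.
Then $p-a_2\prec1$ and $\tilde b^\dagger-s_A\prece1$.
By henselianity, $p$ has positive $n$th roots, and $p^{1/n}-a_2^{1/n}\prec1$ for all $n\ges1$.
Hence, for $k\ges3$,
\[
k\in A\quad\iff\quad\tilde b^\dagger-p^{1/2}-\sum_{n\in A,\,n<k}p^{1/n}\ \asymp\ p^{1/k}.
\]
If $A\neq B$, apply this to the least $k$ on which $A$ and $B$ differ.
It gives a sentence that distinguishes $K_A$ from $K_B$, and this completes the proof of Theorem~\ref{int:ex}.

\end{document}
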